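# Maximal energy of a hybrid cubic vibro-impact oscillator: all-time bounds and sharp limits

Claude

*Autonomous unpublished manuscript*

**Abstract**

A harmonically forced cubic oscillator between two elastic walls is a basic model of a hybrid nonlinear energy sink. The largest energy it reaches from rest has so far been predicted by an isolated resonance approximation with no error bound. We study this energy for the exact equation and for infinite time. Let $f$ and $\Omega$ be the forcing amplitude and frequency. We prove that the peak of the frequency response is of order $\min(f,f^{4/3})$ for every $f$. For bounded $f$, the response is of order $\min(f^2/\Omega^2,f^{4/3})$ at every frequency. Without impacts, it is asymptotic to $2f^2/\Omega^2$ under fast forcing and to $(f/4)^{4/3}$ under slow forcing. In the same two limits, impacts begin at $f\sim\sqrt2\,\Omega$ and at $f=4$. Under fast forcing with impacts, the energy stays below $2.06f$, while every value from $0$ to $2.03f$ is approximately the maximal energy at some frequency in each narrow band. The ceiling is therefore sharp to within 1.4%, and the normalized response below it fills a region instead of approaching a curve.

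*Keywords:* Hybrid nonlinear energy sinks, Vibro-impact dynamics, Invariant tori, Standard map, Frequency response

## 1. Introduction

An absorber that combines a cubic spring with rigid stops oscillates smoothly at low energy and collides with the stops at high energy. Its largest energy after the excitation is switched on measures both its absorbing capacity and the load on the stops.

Farid [1] studied this quantity for the hybrid cubic vibro-impact (HCVI) oscillator, following work on forced escape and related oscillators [2, 3]. He averaged over all resonances except the primary one and read the maximal energy from the limiting phase trajectory. The predictions agree well with his simulations near the minimum of the transition boundary. However, this approximation of isolated resonance (AIR) has no error estimate, and secondary resonances are known to degrade it [4].

Rigorous results on related systems answer different questions. Invariant tori give boundedness for the forced cubic oscillator [5] and for impact oscillators [6, 7]. They also surround elliptic orbits of a forced particle between walls [8], and they persist under fast or slow parametric forcing of a cubic oscillator [9]. These results do not give the energy reached from rest as a function of the forcing. For the Fermi–Ulam model and the driven square well, the edge of the chaotic region has been located by resonance overlap, by formal reduction to the standard map, and numerically [10–13]. Non-existence of invariant curves in related models is studied in [14]. Locating that edge does not show that a motion with prescribed initial conditions reaches it.

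Here we prove bounds that are uniform over the whole plane of forcing parameters, and we determine their constants in several limits. The main step is to control the motion that starts exactly at rest through an unbounded number of resonances, using the forcing frequency as the only free parameter.

Several ingredients are borrowed. The oscillating frame is classical. The slow limit follows Arnold's perpetual adiabatic invariance [15], and the local reduction to the standard map is the idea of [10]. Comparison sequences for twist maps are due to Angenent [16] and were applied to an impact problem by Marò [17].

Section 2 sets out the model, and Section 3 constructs confining tori. Section 4 contains the main theorems. Section 5 compares them with the AIR, and Section 6 concludes. The two longer derivations are in the appendices.

## 2. Model description

In the normalization of [1], the oscillator obeys

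$$\ddot q+4q^3=f\sin\varphi,\qquad \varphi=\Omega\tau,\qquad |q|<1, \tag{1}$$

with $f,\Omega>0$. At $q=\pm1$ the velocity $p=\dot q$ changes sign. A *motion* is a solution that is continuous once the states $(\pm1,p)$ and $(\pm1,-p)$ are identified. Our upper bounds hold for every such continuation through a contact with zero velocity.

The energy is $E=p^2/2+q^4$. For the motion with $q(0)=p(0)=0$, define

$$M(f,\Omega)=\sup_{\tau\ge0}E(\tau),\qquad f_{\rm I}(\Omega)=\inf\{f:\text{the motion reaches a wall}\}.$$

In the terminology of [1], $f_{\rm I}$ is the type I boundary, and the level sets of $M$ are the type II boundaries. Put

$$u=f/\Omega,\qquad a=f/\Omega^2,\qquad G(f)=\min(f,f^{4/3}).$$

Eq. (1) has the symmetry

$$(q,p,\varphi)\mapsto(-q,-p,\varphi+\pi). \tag{2}$$

Given an energy scale $h$ and a length $\ell$, set $q=\ell x$ and $s=\sqrt h\,\tau/\ell$. Then

$$x''+4\lambda x^3=\mu\sin\varphi,\quad \varphi'=\omega,\qquad \lambda=\frac{\ell^4}{h},\quad \mu=\frac{f\ell}{h},\quad \omega=\frac{\Omega\ell}{\sqrt h}, \tag{3}$$

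and $E/h=x'^2/2+\lambda x^4$. We use two choices of $\ell$.

- In the *smooth scaling*, $\ell=h^{1/4}$ and $\lambda=1$. We remove the walls and check afterwards that they are not reached.
- In the *impact scaling*, $\ell=1$ and the walls are at $x=\pm1$.

The oscillating frame is defined by

$$y=x+b\sin\varphi,\qquad v=y'=x'+\frac\mu\omega\cos\varphi,\qquad b=\frac{\mu}{\omega^2}. \tag{4}$$

Between impacts, $y''=-4\lambda(y-b\sin\varphi)^3$.

## 3. Computation of confining tori

Call a closed curve in an annulus *essential* if it is simple and goes once around. The standard map is

$$\mathcal S_K(\theta,r)=\big(\theta+r,\ r+K\sin(\theta+r)\big).$$

We use three published results.

**(T1) Small twist theorem** [18]. Let $\chi$ be real analytic with $\chi'\ne0$ on $[r_-,r_+]$. Fix $\epsilon_1>0$ and a complex neighbourhood of $\mathbb T\times[r_-,r_+]$. Consider a real analytic map

$$\vartheta_1=\vartheta+\epsilon\big(\chi(r)+A_1(\vartheta,r)\big),\qquad r_1=r+\epsilon A_2(\vartheta,r),\qquad 0<\epsilon\le\epsilon_1,$$

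under which every essential curve meets its image. If $A_1,A_2$ are small enough on that neighbourhood, there is an essential invariant circle in the annulus. The required smallness does not depend on $\epsilon$.

**(T2) Persistent circles** [19, 20]. For $K=0$ and for $K=0.9716$, the map $\mathcal S_K$ has an analytic invariant circle with golden rotation number and nonzero torsion. The second case is proved in [20]. By the a posteriori KAM theorem of these papers, the circle persists. More precisely, there is $R$ such that every real analytic exact symplectic map close enough to $\mathcal S_K$ on $\{|\operatorname{Im}\theta|\le R,\ |r|\le R\}$ has an essential invariant circle in $|r|<R$.

**(T3) Absence of circles** [21]. For $K\ge63/64$, the map $\mathcal S_K$ has no essential invariant circle. By Birkhoff's theorem (see [22]), for every $R$ it then has an orbit segment from $r<-R$ to $r>R$.

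Let $H=x'^2/2+\lambda x^4-\mu x\sin\varphi$. As a section, take the right turning points in the smooth scaling, and the departures from the left wall in the impact scaling. If $s_1$ is the return time, the return map is

$$\varphi_1=\varphi+\omega s_1,\qquad H_1=H-\omega\mu\int_0^{s_1}x(s)\cos(\varphi+\omega s)\,ds. \tag{5}$$

Wherever the crossings and impacts are transversal, $s_1$ and the integral are analytic in $(\varphi,H,\lambda,\mu,\omega)$, including at $\omega=0$.

The flow and the reflections preserve loop integrals of $x'dx-H\,d\varphi/\omega$, and $x'dx$ vanishes on both sections. Hence (5) is exact symplectic, and essential curves meet their images.

The trajectories through an essential invariant circle form a torus that separates low energies from high ones. All impacts on this torus are transversal, so solutions through its points are unique in both time directions. No other motion can reach it. We call it a *confining torus*.

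**Lemma 1 (fast forcing without impacts).** *Use the smooth scaling, put $e=v^2/2+y^4$, and fix $0<e_-<e_+$. If $\omega\ge1$ and $b$ is small enough, independently of $\omega$, there is a confining torus in $e_-<e<e_+$.*

*Proof.* The Hamiltonian in the frame (4) is $e+O(b)$. In the action-angle variables $(I,\vartheta)$ of $e$, the map over one forcing period is

$$\vartheta_1=\vartheta+\frac{2\pi}{\omega}\big(e'(I)+O(b)\big),\qquad I_1=I+\frac{2\pi}\omega O(b).$$

The estimates hold on a fixed complex neighbourhood of the annulus. The map preserves area in the plane, and $e(I)$ is proportional to $I^{4/3}$. Apply (T1) in a slightly smaller annulus. During one period, $e$ changes by $O(b)$. ∎

**Lemma 2 (fast forcing with impacts).** *Use the impact scaling with $\mu\le1$ and $\lambda\le1/4$, fix $R$, and let $\omega$ be large. In suitable coordinates $(\theta,r)$, the wall-to-wall map followed by (2) is exact symplectic and equals*

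$$\mathcal S_{2\mu}+O(\lambda+1/\omega)$$

*on the complex domain $|\operatorname{Im}\theta|\le R$, $|r|\le R$. Along the corresponding real flights, $E/h=1+O(\lambda+1/\omega)$.*

The proof is in Appendix A.

For slow forcing, set $\mu=1$ and $F=\sin\varphi$. Let $S(H,\varphi)$ be the area of the set of states whose frozen Hamiltonian is at most $H$.

In the impact scaling, a frozen orbit strikes both walls transversally exactly when $H>\lambda+|F|$. The area at this threshold is

$$2\int_{-1}^1\sqrt{2\big(\lambda(1-x^4)+|F|+Fx\big)}\,dx,$$

which increases with $|F|$. Let $S_0$ be its value at $|F|=1$. In the smooth scaling, let $S_0=0$.

**Lemma 3 (slow forcing).** *For every $\sigma>0$ and all sufficiently small $\omega$, there is a confining torus in $S_0<S<S_0+\sigma$. In the impact scaling this holds uniformly for $0\le\lambda\le1$.*

*Proof.* For $S>S_0$, let $P$ be the frozen period. Differentiating $S=\oint x'dx$ gives

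$$\partial_HS=P,\qquad \partial_\varphi S=\cos\varphi\oint x\,ds.$$

The first-order change of $S$ under (5) therefore vanishes. Define

$$\chi(S)=2\pi\left(\int_0^{2\pi}\frac{d\psi}{P(S,\psi)}\right)^{-1},\qquad \vartheta=\chi(S)\int_0^\varphi\frac{d\psi}{P(S,\psi)}.$$

In these analytic coordinates, (5) becomes

$$\vartheta_1=\vartheta+\omega\chi(S)+O(\omega^2),\qquad S_1=S+O(\omega^2).$$

The function $\chi$ is positive and analytic on $(S_0,\infty)$, and it tends to zero at infinity. Its derivative thus has only isolated zeros. Apply (T1) on a compact subinterval of $(S_0,S_0+\sigma)$ that avoids them.

Changing $\lambda$ by $\Delta\lambda$ adds terms $\omega\,O(\Delta\lambda)$, which (T1) allows. Compactness of $[0,1]$ gives uniformity. ∎

**Lemma 4 (confinement at every frequency).** *There is an absolute constant $\eta\in(0,1)$ with the following property. Suppose that either*

$$h\le\tfrac14,\quad f\le\eta h^{3/4},\qquad\text{or}\qquad h\ge1/\eta,\quad f\le\eta h.$$

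*Then, for every $\Omega>0$, a motion with $E(0)<h/2$ satisfies $E<3h$ for all $\tau\ge0$.*

*Proof.* Use the smooth scaling in the first case and the impact scaling in the second. In both cases $\mu\le\eta$, and in the second also $\lambda\le\eta$. It suffices to find a confining torus in $1/2<E/h<3$.

For $\omega\ge\omega_1$, with $\omega_1$ large and $\eta$ small, Lemma 1 gives one in the first case. Lemma 2 and (T2) with $K=0$ give one in the second.

Now fix $\omega_1$, and let $\omega\le\omega_1$ and $1\le H\le2$. In (5), $H_1-H=\omega\,O(\eta)$. Moreover, $s_1=cH^{-1/4}+O(\eta)$ with a constant $c>0$ in the first case, and $s_1=4/\sqrt{2H}+O(\eta)$ in the second. After decreasing $\eta$, (T1) applies with $\epsilon=\omega$.

In the first case $3h<1$, so the walls are not reached. ∎

## 4. Bifurcations and underlying mechanisms

Fix $\delta\in(0,1/2)$. Each $o(1)$ below is uniform over the stated parameter range.

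### 4.1. Energy ceiling over the whole parameter plane

**Theorem 1.** *There is an absolute constant $C$ such that every motion, for all $f,\Omega>0$, satisfies*

$$\sup_{\tau\ge0}E(\tau)\le C\big(E(0)+G(f)\big). \tag{6}$$

*For every $f>0$,*

$$G(f)/30\le\sup_{\Omega>0}M(f,\Omega)\le C\,G(f). \tag{7}$$

*Proof.* Let $h=3E(0)+(f/\eta)^{4/3}$. If $h\le1/4$, then $f<1$, and the first case of Lemma 4 gives (6). Otherwise $E(0)+G(f)$ exceeds a positive absolute constant. The second case, with $h=3E(0)+(1+f)/\eta$, then gives (6), because $f\le1+G(f)$.

For the lower bound, consider the motion from rest on $[0,\pi/\Omega]$. If it reaches a wall, then $M\ge1$, and its speed is at least $\Omega/\pi$ at some time. If it does not, integrating (1) gives

$$\frac{2f}\Omega\le\sqrt{2M}+\frac{4\pi}{\Omega}M^{3/4}.$$

One of the two terms on the right is then at least $f/\Omega$. In either case,

$$M\ge\min\left\{\frac{f^2}{2\Omega^2},\ \Big(\frac f{4\pi}\Big)^{4/3},\ \max\Big(1,\frac{\Omega^2}{2\pi^2}\Big)\right\}. \tag{8}$$

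Take $\Omega^2=\pi f$ and use $(4\pi)^{4/3}<30$. ∎

### 4.2. Smooth oscillations and the type I boundary

**Theorem 2.**

*(a) If $f/\Omega^3\to0$ with $f\le(\sqrt2-\delta)\Omega$, the motion from rest never reaches a wall, and*

$$M=(2+o(1))\,f^2/\Omega^2.$$

*(b) If $f/\Omega^3\to\infty$ with $f\le4-\delta$, it never reaches a wall, and*

$$M=(1+o(1))\,(f/4)^{4/3}.$$

*(c) We have $f_{\rm I}(\Omega)\to4$ as $\Omega\to0$, and $f_{\rm I}(\Omega)/\Omega\to\sqrt2$ as $\Omega\to\infty$.*

*(d) For each $f_1>0$, the ratio $M/\min(f^2/\Omega^2,f^{4/3})$ lies between two positive constants for all $f\le f_1$ and all $\Omega>0$.*

*Proof.* (a) Use the smooth scaling with $h=u^2/2$. Then

$$\mu/\omega=\sqrt2,\qquad \omega=2^{1/4}(\Omega^3/f)^{1/2}\to\infty,\qquad b=\sqrt2/\omega\to0.$$

Initially $y=0$, $v=\sqrt2$ and $e=1$. Lemma 1, with $1<e_-<e_+$ arbitrarily close to $1$, gives $e\le1+o(1)$ for all time. Hence $q^4\le h(1+o(1))<1$, and

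$$E/h=\tfrac12(v-\sqrt2\cos\varphi)^2+y^4+o(1)\le e+\sqrt2|v|+1+o(1)\le4+o(1).$$

At $s=\pi/\omega$ we have $v=\sqrt2+o(1)$ and $\cos\varphi=-1$. The bound is therefore attained up to $o(1)$.

(b) Use the smooth scaling with $h=f^{4/3}$. Then $\mu=1$ and $\omega=\Omega/f^{1/3}\to0$. Initially $S=0$, so Lemma 3 gives $S=o(1)$ for all time.

As a function of the state and the phase, $S$ is continuous and proper, and it vanishes only at the frozen equilibria. Thus, uniformly in time,

$$x=\big(\tfrac14\sin\varphi\big)^{1/3}+o(1),\qquad x'=o(1).$$

For the equation without walls, both $\sup q^4$ and $\sup E$ therefore equal $(1+o(1))(f/4)^{4/3}$. This proves (b).

(c) By (6), there is $f_0>0$ such that $M<1$ for $f\le f_0$ at every frequency. As $\Omega\to0$, part (b) excludes contact for $f_0\le f\le4-\delta$. Its proof shows that contact occurs for $f=4+\delta$.

As $\Omega\to\infty$, part (a) excludes contact for $f\le(\sqrt2-\delta)\Omega$. Lemma 5 in Appendix B shows that contact occurs for $f=(\sqrt2+\delta)\Omega$.

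(d) The lower bound follows from (8). For the upper bound, put $\varepsilon=f/\Omega^3$, so that $u^2=f^{4/3}\varepsilon^{2/3}$. If $\varepsilon$ is below a small constant depending on $f_1$, then $u$ is small and (a) applies. Otherwise $u^2$ is at least a constant multiple of $f^{4/3}$, and (6) applies. ∎

Just below the high-frequency boundary, the energy comes close to $4$ without any impact. Crossing $E=1$ is therefore not a criterion for the onset of impacts.

### 4.3. Ceilings in the impact regime

**Theorem 3.**

*(a) If $f\ge1$ and $f/\Omega^2\to\infty$, then*

$$M\le(1+o(1))(1+2f).$$

*The same bound holds for every motion released with zero velocity, at any position and phase, and it is sharp in that class.*

*(b) If $f\ge(\sqrt2+\delta)\Omega$ and $f/\Omega^2\to0$, then*

$$M\le\Big(\frac2{0.9716}+o(1)\Big)f,\qquad \frac{2}{0.9716}=2.058\ldots$$

*Proof.* (a) Use the impact scaling with $h=f$. Then $\mu=1$, $\lambda=1/f$ and $\omega\to0$. A state with zero velocity has $H\le\lambda+|F|$, and hence $S\le S_0$. By Lemma 3, $S<S_0+\sigma$ for all time.

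Write the frozen Hamiltonian as $H(S,F)$, which is even in $F$. At fixed $S>S_0$, the derivative $\partial_FH$ is minus the time average of $x$, so $|\partial_FH|\le1$. Therefore

$$E/f=H+Fx\le H(S_0+\sigma,F)+|F|\le H(S_0+\sigma,1)+1.$$

As $\sigma\to0$, the right side tends to $\lambda+2$, uniformly in $\lambda$. A particle released from $x=-1$ when $F=1$ arrives at $x=1$ with $E/f=\lambda+2+o(1)$, which proves sharpness.

(b) Use the impact scaling with $h=2f/0.9716$, so that $2\mu=0.9716$. Since $f=u^2/a\ge2/a$, we have $\lambda\to0$. Also, $\omega$ is a constant multiple of $a^{-1/2}$, so $\omega\to\infty$. Lemma 2 and (T2) give a confining torus on which $E=h(1+o(1))$. ∎

#### 4.3.1. Frequency response

The next theorem shows that the motion from rest nearly attains the last ceiling. It also shows that this motion can remain below any lower level forever.

**Theorem 4.** *There is $a_0=a_0(\delta)>0$ with the following property. Suppose that*

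$$(\sqrt2+\delta)\,\Omega_0\le f\le a_0\Omega_0^2.$$

*Then for every $\gamma\in[0,128/63]$ there is $\Omega\in[(1-\delta)\Omega_0,\Omega_0]$ such that*

$$\left|\frac{M(f,\Omega)}f-\gamma\right|\le\delta.$$

*At this frequency, the motion from rest strikes the two walls alternately and transversally for all time.*

The proof is in Appendix B.

Consider the set of limit values of $M/f$ in the regime of Theorem 3(b). Since $128/63=2.031\ldots$, this set contains $[0,2.031]$ and is contained in $[0,2.059]$. For large $f$, the upper envelope of the frequency response is thus a plateau of height between $2.03f$ and $2.06f$, extending over $\sqrt f\ll\Omega\le f/(\sqrt2+\delta)$. For $\Omega\ge f/(\sqrt2-\delta)$, the response is less than $4$ by Theorem 2(a).

## 5. Comparison with the isolated resonance approximation

The middle column below lists the limits of Eqs. (20), (23) and (25) of [1], where $\alpha\approx0.955$ and $\beta\approx0.787$.

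| Quantity | AIR [1] | Exact equation |
|---|---|---|
| Maximal energy without impacts, $f/\Omega^3\to0$ | $(\alpha/2\beta)^2u^2\approx0.37u^2$ | $2u^2$ |
| Maximal energy without impacts, $f/\Omega^3\to\infty$ | $(\alpha f/2)^{4/3}\approx0.37f^{4/3}$ | $(f/4)^{4/3}\approx0.16f^{4/3}$ |
| Type I boundary, $\Omega\to0$ | $2/\alpha\approx2.09$ | $4$ |
| Type I boundary, $\Omega\to\infty$ | $2\beta\Omega/\alpha\approx1.65\,\Omega$ | $\sqrt2\,\Omega$ |

The AIR was proposed for $\Omega$ near $1$, so the last three rows lie outside its intended range. The first row includes $\Omega=1$ with small $f$. The discrepancy there is not explained by the use of averaged energy in [1]. By the proof of Theorem 2(a), the largest average of $E$ over a forcing period is $(3/4+o(1))u^2$, about twice the AIR value.

Theorem 4 shows a difference of another kind. Under fast forcing with impacts, no formula that varies slowly with $\log\Omega$ can predict $M$ with error $o(f)$.

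## 6. Concluding remarks

The maximal energy of the exact HCVI oscillator obeys a ceiling of optimal order at every forcing amplitude, uniformly in frequency and time. Both ends of the impact boundary and both impact-free limits have exact constants. Under fast forcing with impacts, the energy can grow by passing through a long chain of resonances, a mechanism that no single resonance manifold contains. The 1.4% gap in its ceiling comes entirely from the gap between $0.9716$ and $63/64$ for the standard map.

Three limitations remain.

- We have not computed $C$, $a_0$ or the convergence rates.
- Near the minimum of the transition boundary, we obtain only the order of $M$. There the AIR remains the available quantitative estimate.
- We do not know whether the slow ceiling $1+2f$ is approached from the particular state $q=p=0$ when $f>4$.

No simulations were used. The results (T2) and (T3) rest on published computer-assisted proofs.

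## Appendix A. Detailed derivation of the standard-map limit

We prove Lemma 2. The unforced wall-to-wall time at wall speed $V$ is

$$T_\lambda(V)=\int_{-1}^1\frac{dy}{\sqrt{V^2+2\lambda-2\lambda y^4}}. \tag{A.1}$$

Put $t_\lambda=-T_\lambda'(\sqrt2)=1+O(\lambda)$.

Let the particle leave $x=-1$ at phase $\varphi$ with kinetic energy $1+J/\omega$, and set $z=J/\sqrt2+\mu\cos\varphi$. Allow $z$ and $\varphi$ to be complex, with $z$ and $\operatorname{Im}\varphi$ bounded. In the frame (4),

$$y(0)=-1+O(\omega^{-2}),\qquad v_0:=v(0)=\sqrt2+z/\omega+O(\omega^{-2}).$$

Let $Y$ solve $Y''=-4\lambda Y^3$ with $Y(0)=-1$ and $Y'(0)=v_0$. For complex $s$ within $O(1/\omega)$ of $[0,T_\lambda(\sqrt2)]$, the function $\sin(\varphi+\omega s)$ is bounded. Gronwall's inequality then gives $(y,v)=(Y,Y')+O(\omega^{-2})$.

The arrival time solves $y(s)-b\sin(\varphi+\omega s)=1$. On the disc $|s-T_\lambda(v_0)|\le1/\omega$, the function $Y-1$ has one simple zero, at the centre. Its modulus on the boundary is at least a constant times $1/\omega$. By Rouché's theorem there is a unique arrival time $s_1$ in the disc, analytic in the data, and

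$$s_1=T_\lambda(v_0)+O(\omega^{-2}),\qquad v(s_1)=v_0+O(\omega^{-2}).$$

For real data, $x'=\sqrt2+O(\lambda+1/\omega)$ throughout the flight. Thus $s_1$ is the first impact time, and the energy estimate in the lemma holds.

After reflection and the symmetry (2), the new phase is $\varphi_1=\varphi+\omega s_1+\pi$. The new departure speed is $v(s_1)+(\mu/\omega)\cos\varphi_1$. Consequently,

$$\varphi_1=\varphi+\pi+\omega T_\lambda(\sqrt2)-t_\lambda z+O(1/\omega),\qquad z_1=z+2\mu\cos\varphi_1+O(1/\omega).$$

Choose $c\in[0,2\pi)$ congruent to $\pi+\omega T_\lambda(\sqrt2)$ modulo $2\pi$. In the coordinates $\theta=\varphi-\pi/2$ and $r=c-t_\lambda z$, the map is $\mathcal S_{2\mu t_\lambda}+O(1/\omega)$.

Finally, $r$ is a constant multiple of $H$ plus a periodic function of $\varphi$. Exactness therefore follows as for (5). ∎

## Appendix B. Detailed derivation of the frequency response

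We prove Theorem 4. The amplitude $f$ is fixed, and $\Omega$ ranges over $I_0=[(1-\delta)\Omega_0,\Omega_0]$. On this interval $u\ge\sqrt2+\delta$ and $a\le4a_0$. We use unscaled variables,

$$y=q+a\sin\varphi,\qquad v=\dot y=p+u\cos\varphi,\qquad \dot v=-4q^3,$$

and write $T=T_1$ for the function (A.1). Define

$$V_0=\sqrt{u^2-2},\qquad 4\rho=\sqrt{1-2/(\sqrt2+\delta)^2},$$

so that $V_0\ge4\rho u$. Constants may depend on $\delta$, but not on $f$ or $\Omega_0$.

The proof selects nested frequency intervals. A bounded number of impacts first raises the speed to a large multiple of $u$. Comparison sequences then guide all later impact phases.

### B.1. A single flight

**Lemma 5.** *Let $a$ be small. Suppose a solution without walls starts at $q=-1$ with $v=V\ge4\rho u$. Then $y$ increases to $1+a$, with $v\ge2\rho u$. Whenever $|y-1|\le a$ on this flight,*

$$v=V+O(a/V),\qquad \text{elapsed phase}=\Omega T(V)+O(u/V).$$

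*The same holds for the solution from rest, with $V=V_0$ and with $T/2$ in place of $T$.*

*Proof.* While $v>0$ and $|y|\le1+a$,

$$\frac d{dy}\Big(\frac{v^2}2+y^4\Big)=4(y^3-q^3)=O(a).$$

Hence

$$v^2=V^2+2-2y^4+O(a), \tag{B.1}$$

which keeps $v\ge2\rho u$ and gives the arrival speed. The elapsed phase is $\Omega\int dy/v$. Moving its endpoints by $O(a)$ costs $O(\Omega a/V)$, and the error in (B.1) costs $O(\Omega a/V^3)$. Both are $O(u/V)$, since $\Omega a=u$. ∎

Apply the symmetry (2) after each impact, so that every flight goes to the right. Let $\varphi_n\in\mathbb R$ be the arrival phase at the $n$th impact. Let $V_n$ be the value of $v$ at the following departure. As long as the impacts alternate between the walls and the speeds are at least $4\rho u$, Lemma 5 and the reflection law give

$$V_n=V_{n-1}-2u\cos\varphi_n+O(a/V_{n-1}), \tag{B.2}$$

$$\varphi_{n+1}-\varphi_n=\pi+\Omega T(V_n)+O(u/V_n). \tag{B.3}$$

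In this range of speeds, $T(V)\asymp V^{-1}$ and $-T'(V)\asymp V^{-2}$, where $\asymp$ means equality up to bounded positive factors. For large $V$,

$$T(V)=\frac2V\big(1+O(V^{-2})\big),\qquad T'(V)=-\frac2{V^2}\big(1+O(V^{-2})\big). \tag{B.4}$$

### B.2. The first impacts

Call each component of $\{\varphi\in\mathbb R:\sin\varphi<0,\ -\rho\le\cos\varphi\le-\rho/2\}$ a *window*.

**Lemma 6.** *Fix $m\ge1$. If $a_0$ is small enough, there are closed intervals $I_0\supset I_1\supset\dots\supset I_m$ such that, on $I_n$ with $1\le n\le m$:*

1. *The first $n$ impacts are transversal, alternate between the walls, and depend continuously on $\Omega$.*
2. *The range of $\varphi_n$ is a window.*
3. *We have $V_n\ge V_{n-1}+\rho u/2$ and $V_n=O(u)$.*
4. *The function $\Omega T(V_n)$ varies by at least a constant times $1/a$.*

*On $I_1$, the relative variation of $\Omega$, $u$ and $a$ is $O(a)$. The constants may depend on $m$.*

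*Proof.* Put $\Psi(\Omega)=\Omega T(V_0)/2$. The ratio $\Psi/\Omega$ increases with $\Omega$, and $\Psi\ge1/a$. Hence, for $\Omega'<\Omega''$,

$$\Psi(\Omega'')-\Psi(\Omega')\ge\frac{\Omega''/\Omega'-1}{a(\Omega')}. \tag{B.5}$$

In particular, $\Psi$ varies on $I_0$ by at least a constant times $1/a$.

*Choice of the next impact.* Suppose $I_{n-1}$ has been constructed. Continue the next flight without walls. For $|Y-1|\le a$, let $\Phi(Y,\Omega)$ be the phase at which $y=Y$. The condition $q=1$ reads

$$g(\varphi,\Omega):=\varphi-\Phi(1+a\sin\varphi,\Omega)=0.$$

On a window, $\partial_\varphi g\ge1$, because $\partial_Y\Phi>0$ and $\cos\varphi<0$.

By Lemma 5, $\Phi$ varies by only $O(1)$ with $Y$. It varies by at least a constant times $1/a$ with $\Omega$, by (B.5) if $n=1$ and by properties 2 and 4 otherwise. There is thus a window on which $g>0$ at one frequency and $g<0$ at another. By the intermediate value theorem, there is a closed subinterval $I_n$ on which $g$ has a unique root $\varphi_n(\Omega)$ in this window. The root is continuous and covers the window.

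*No other contacts occur.* For $t>0$,

$$\sin\varphi_n-\sin(\varphi_n\pm t)=\sin\varphi_n\,(1-\cos t)\mp\cos\varphi_n\sin t\le\rho t.$$

Before the impact, $dy/d\varphi\ge2\rho a$ by Lemma 5. Eq. (B.2) gives property 3, so Lemma 5 also applies after the impact. There $dy/d\varphi\le-2\rho a$, before the symmetry is applied. On both flights, therefore,

$$q(\varphi_n\pm t)-1\le-2\rho at+\rho at<0.$$

The impact is transversal, and neither flight has any other contact with this wall. The initial flight cannot reach the left wall, because $y\ge0$ on it. This proves properties 1–3.

*Variation of the next flight.* On $I_1$, the function $\Psi$ varies by $O(1)$. By (B.5), the relative variation of $\Omega$, and hence of $u$ and $a$, is $O(a)$.

On $I_n$, the function $\Omega T(V_{n-1})$ varies by $O(1)$, because both ends of that flight have phases in intervals of bounded length. For $V\asymp u$ we have $\Omega T(V)\asymp1/a$ and $\Omega|T'(V)|\asymp1/(au)$. Thus $V_{n-1}$ varies by $O(au)$.

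Since $\cos\varphi_n$ covers $[-\rho,-\rho/2]$, Eq. (B.2) shows that $V_n$ varies by at least $\rho u-O(au)$. Property 4 follows. ∎

### B.3. Comparison sequences

Write $\Delta^2\theta_n=\theta_{n+1}-2\theta_n+\theta_{n-1}$.

**Lemma 7.** *There are $\zeta\in(0,0.1]$, positive integers $N,B$, and a constant $C_1$ with the following property. For each $K\ge63/64$ there are sequences $d_n^\pm$, $n\in\mathbb Z$, with*

$$0<\pm d_n^\pm\le C_1,\qquad d_n^\pm=\pm(\pi/2+2\pi B)\quad\text{for }|n|\ge N,$$

*such that $\theta_n^\pm=d_n^\pm-2\pi\max(n,0)$ satisfy*

$$\pm\big(K'\sin\theta_n^\pm-\Delta^2\theta_n^\pm\big)\ge\zeta\qquad\text{whenever }|K'/K-1|\le\zeta. \tag{B.6}$$

*Proof.* Fix $K$, and consider the standard map with strictly positive controls $w_n$:

$$\theta_{n+1}=\theta_n+r_n,\qquad r_{n+1}=r_n+K\sin\theta_{n+1}-w_{n+1}.$$

Its trajectories satisfy $K\sin\theta_n-\Delta^2\theta_n=w_n>0$.

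From $(\theta,r)$, any point $(\theta^*,r^*)$ of the cylinder with $r^*<r-2K-2\pi$ can be reached in two steps. Choose $w_1\in(0,2\pi]$ so that $\theta_2\equiv\theta^*$ modulo $2\pi$. The control $w_2$ needed for $r_2=r^*$ is then positive.

By (T3), there is an uncontrolled orbit segment from $r<-2K-4\pi$ to $r>2K+4\pi$. It still connects these regions if sufficiently small positive controls are added. We can therefore join the following five pieces.

1. Remain at $(\pi/2,0)$ for all earlier times, using $w=K$.
2. Move in two steps to the start of the segment.
3. Follow the segment.
4. Move in two steps to $(\pi/2,-2\pi)$.
5. Remain there on the cylinder, using $w=K$.

The lifted sequence equals $\pi/2$ in the distant past and $\pi/2-2\pi(n-j)$ in the distant future, for some integer $j$. Shifting the index removes $j$. This gives $\theta^+$.

For $\theta^-$, repeat the construction with final state $(\pi/2,2\pi)$, and change the sign of the sequence.

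Only finitely many distinct strict inequalities occur, so they hold with a positive margin for all nearby values of $K$. By compactness, finitely many pairs of sequences serve all $K\in[63/64,8]$, with common $\zeta$ and $N$. For $K\ge8$, take $d_n^\pm=\pm\pi/2$, which works because $0.9K-2\pi>0.1$.

Finally, add $\pm2\pi B$ to the sequences, with $B$ large enough that $\pm d_n^\pm>0$. This does not affect (B.6). ∎

### B.4. Passage through the resonances

Set $\theta_n=\varphi_n+\pi/2$. Suppose $V_{n-1}\ge Lu$, where $L\ge10$. By (B.1) and (B.2), $p>0$ throughout the flights before and after the $n$th impact, whatever its phase. Their impacts are therefore transversal and continuous in $\Omega$.

Subtract consecutive equations (B.3), and apply the mean value theorem with (B.2) and (B.4). This gives

$$\Delta^2\theta_n=K_n\sin\theta_n+O(1/L),\qquad K_n=\frac{4f}{V_{n-1}^2}\big(1+O(1/L)\big). \tag{B.7}$$

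The constants here do not depend on $L$ or $m$.

Choose $L$ so large that the $O(1/L)$ terms in (B.7) and in (B.10) below are less than $\zeta/4$. Next choose $m\ge16L/\rho$, so that Lemma 6 gives $V_m\ge8Lu$. Finally, take $a_0$ small.

Let $a_*$ be the value of $a$ at one point of $I_m$, and put

$$K^{(k)}=a_*(2\pi k)^2.$$

*Construction of the bounds.* Write $D=\pi/2+2\pi B$. On $I_m$, the phase $\theta_m$ lies within $D$ of a fixed $c_m\in2\pi\mathbb Z$. By Lemma 6 and (B.3), the range of $\theta_{m+1}$ contains

$$[c_m+2\pi k_0-D,\ c_m+2\pi k_0+D]$$

for some integer $k_0\asymp1/a$. In particular, $K^{(k_0)}\asymp1/a$.

Fix any positive integer $k_*\le k_0$ with $K^{(k_*)}\ge63/64$. Then $1/k_*=O(\sqrt a)$. Define $c_{n+1}=c_n+2\pi\kappa_n$ for $n\ge m$. Here $\kappa_n$ starts at $k_0$, drops by one every $2N+4$ steps until it equals $k_*$, and then stays constant.

If the slope drops from $k$ to $k-1$ at index $j$, set $\theta_n^\pm=c_n+d_{n-j}^\pm$ for $|n-j|\le N$, using Lemma 7 with $K=K^{(k)}$. At all other indices set $\theta_n^\pm=c_n\pm D$.

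Adding an affine sequence with values in $2\pi\mathbb Z$ preserves (B.6). On the straight portions, (B.6) reduces to $K'\ge\zeta$. Also, $K^{(k)}/K^{(k-1)}=1+O(\sqrt a)$. Hence the joined sequences satisfy (B.6) at each index $n>m$ whenever

$$\big|K'/K^{(\kappa_{n-1})}-1\big|\le\zeta/2.$$

*Selection of the frequency.* We construct nested closed intervals $I_n$, $n\ge m+1$, on which the first $n$ impacts are transversal and continuous in $\Omega$, and

$$V_{n-1}\ge Lu,\qquad \theta_{n-1}^-\le\theta_{n-1}\le\theta_{n-1}^+,\qquad \theta_n(I_n)=[\theta_n^-,\theta_n^+]. \tag{B.8}$$

The choice of $k_0$ provides $I_{m+1}$.

Assume (B.8), and write $k=\kappa_{n-1}$. Then $\theta_n-\theta_{n-1}=2\pi k+O(1)$, so (B.3) and (B.4) give

$$V_{n-1}=\frac\Omega{\pi k}\Big(1+O(V_{n-1}^{-2})+O(\sqrt a)\Big). \tag{B.9}$$

At $n=m+1$, this shows that $\Omega/(\pi k_0)\ge4Lu$. Since $k\le k_0$, it follows at every step that $V_{n-1}\ge2Lu$. By (B.2), $V_n\ge Lu$.

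Substituting (B.9) into (B.7), and using $a=a_*(1+O(a))$, we obtain

$$K_n=K^{(k)}\big(1+O(1/L)+O(\sqrt a)\big). \tag{B.10}$$

Thus (B.6) applies with $K'=K_n$. At a frequency where $\theta_n=\theta_n^+$,

$$\theta_{n+1}\ge2\theta_n^+-\theta_{n-1}^++K_n\sin\theta_n^+-\zeta/4>\theta_{n+1}^+.$$

Likewise, $\theta_{n+1}<\theta_{n+1}^-$ at a frequency where $\theta_n=\theta_n^-$. Since $\theta_{n+1}$ is continuous on $I_n$, it maps some closed subinterval $I_{n+1}$ onto $[\theta_{n+1}^-,\theta_{n+1}^+]$. This completes the induction.

Take $\Omega\in\bigcap_nI_n$. The flight times are bounded below, so this motion is defined for all time.

*The energy.* Up to the $m$th impact, $E=O(u^2)=O(af)$. On a later flight with slope $k$, Eqs. (B.1) and (B.9) apply, and $u/\sqrt f=\sqrt a$ and $1/f\le a/2$. Together these give

$$\frac Ef=\frac2{K^{(k)}}+O(\sqrt a)$$

throughout the flight. Hence

$$\frac{M(f,\Omega)}f=\frac2{K^{(k_*)}}+O(\sqrt a).$$

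Let $k_*$ decrease from $k_0$ to its smallest admissible value. The number $2/K^{(k_*)}$ starts at $O(a)$, increases in steps of size $O(\sqrt a)$, and ends at $128/63-O(\sqrt a)$. Every $\gamma\in[0,128/63]$ is therefore within $O(\sqrt a)$ of an attained value of $M/f$. For $a_0$ small, this error is at most $\delta$. ∎

## List of Abbreviations

| | |
|---|---|
| AIR | Approximation of isolated resonance |
| HCVI | Hybrid cubic vibro-impact |
| KAM | Kolmogorov–Arnold–Moser |

## List of Symbols

| | |
|---|---|
| $f,\Omega,\varphi$ | Forcing amplitude, frequency and phase |
| $u,a$ | $f/\Omega$ and $f/\Omega^2$ |
| $E,M$ | Energy, and its supremum along the motion from rest |
| $f_{\rm I}$ | Threshold amplitude for contact with a wall |
| $\lambda,\mu,\omega$ | Scaled stiffness, amplitude and frequency |
| $y,v$ | Position and velocity in the oscillating frame |
| $S$ | Area enclosed by a frozen orbit |
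| $\mathcal S_K$ | Standard map |
| $T_\lambda$ | Unforced wall-to-wall time |
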